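\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}

\title{Handle Patterns on Embedded, Doubly Periodic Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossman, Thayer and Wohlgemuth conjectured that for every $k$ there is a family
$M_k^{+-}$ of embedded doubly periodic minimal surfaces of genus three, with
$4k$ Scherk ends and two handles of different types. We prove this, find the
exact range of the parameter, and show that the surface is unique for each
value. We then solve the period problem in arbitrary genus for large classes of
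handle patterns that are constant or alternating along each mirror plane. For a
single stack of handles, we show that no other pattern exists over the whole
parameter range.
\end{abstract}

\section{Introduction}

H. Karcher \cite{Ka} and W. Meeks and H. Rosenberg \cite{MR} discovered embedded
doubly periodic minimal surfaces of genus one with parallel Scherk ends. (Genus
and ends are counted in the quotient by a lattice of periods.) One of their
families, $M_1$, is cut into disks by three perpendicular families of mirror
planes. F. Wei \cite{Wei} added a handle to it. W. Rossman, E. Thayer and
M. Wohlgemuth \cite{RTW} called this a handle of type $-$, studied a second type
$+$, and allowed $4k$ ends. They constructed $M_k^{+}$ and $M_k^-$ in genus two,
and $M_k^{++}$ and $M_k^{--}$ in genus three for odd $k\ge3$. They also ruled
out $M_1^{++}$ and $M_1^{--}$, and obtained $M_1^{+-}$ for a small interval of
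the parameter. They conjectured that $M_k^{+-}$ exists for every $k\ge2$
\cite[Conjecture 9.1]{RTW}, and reported numerical evidence for surfaces with
many more handles.

Surfaces of high genus with parallel ends have since been built near degenerate
limits \cite{CW,CL}. Away from such limits, P. Connor, S. Fujimori, P. Marmorino
and T. Shoda \cite{CFMS} solved the period problem for two stacked $-$ handles on
a subinterval of their parameter. Connor \cite{C1} computed surfaces with a stack
of handles of alternating types up to genus $15$, and suggested that they exist
in every genus.

In Section \ref{sec:ab} we prove the conjecture of \cite{RTW}. The surface
$M_k^{+-}$ exists precisely when the natural length parameter $\ell$ exceeds $1$,
and it is then unique. The same argument settles existence, range and uniqueness
for all the surfaces named above.

Section \ref{sec:many} allows any number of handles, in two vertical mirror
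planes and in the horizontal one. Every pattern must satisfy three simple length
inequalities. Theorem \ref{thm:main} shows that these inequalities suffice when
the pattern is constant or alternating along each plane, subject to the side
conditions stated there. In Section \ref{sec:stack} we show that a single stack of
handles exists for every $\ell$ allowed by the inequalities if and only if it is
constant or alternating. In Section \ref{sec:alt} we construct Connor's
alternating stacks in every genus and with $4k$ ends for every $k$.

We use the conjugate Plateau method of \cite{Ka,RTW} together with an idea of
L. Mazet and M. Traizet \cite{MT}. They prescribe the values of the conjugate
function at the handles, which removes half of the periods, and then move the
handles to remove the rest. Their handles all lie at one level and are kept
apart from each other, and their estimate of the periods is the model for our
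Lemma \ref{lem:attract}. The main new step here is the control of the periods
when handles collide.

We do not classify all patterns. In particular, we leave open which mixed
patterns exist for some value of $\ell$, and whether the surfaces of Sections
\ref{sec:many} and \ref{sec:alt} are unique.

\section{Outline of the construction}

Fix an integer $k\ge1$ and a number $\ell>0$, and let $R=(0,\ell)\times(0,k)$,
with coordinates $(s,t)$. Denote the closed left, bottom, right and top sides by
$\Gamma_0,\Gamma_1,\Gamma_2,\Gamma_3$. Give the point $Z_j=(0,j)$, $0\le j\le k$,
the label $j \bmod 2$. Choose finitely many \emph{marked points} on
$\partial R\setminus\Gamma_0$, and label each of them $0$ or $1$.

The $Z_j$ and the marked points are the \emph{nodes}. They cut $\Gamma_1$,
$\Gamma_2$ and $\Gamma_3$ into open segments, the \emph{gaps}. A marked point is
\emph{free} if it is not a corner of $R$, and a side is \emph{occupied} if it
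contains a free point. The \emph{pattern} $P$ records $k$, the marked corners,
and the sequence of labels on each side. It does not record $\ell$ or the
positions of the free points. We write $c_i$ for the number of changes of label
along $\Gamma_i$.

\begin{definition}\label{def:M}
A \emph{surface $M(P,\ell)$} is a properly embedded minimal surface $M$ that is
invariant under reflection in the faces of a box
$\B=[0,H]\times[0,1]\times(-\infty,0]$, for some $H>0$, and has the following
properties. The piece $S=M\cap\B$ is a closed disk with $k$ boundary points
removed. In the cyclic order of $\partial R$, its boundary has
\begin{itemize}
\item a curve in the face $x_2=i$ for each node with label $i$;
\item a curve in the face $x_1=0$, $x_3=0$ or $x_1=H$ for each gap on
$\Gamma_1$, $\Gamma_2$ or $\Gamma_3$ respectively;
\item between the curves of $Z_{j-1}$ and $Z_j$, an end asymptotic to a
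half-strip in a plane $x_1=\text{const}$.
\end{itemize}
The curves in the face $x_1=0$ have total length $\ell$.
\end{definition}

Such a surface has periods $(2H,0,0)$ and $(0,2,0)$. Its quotient consists of
eight copies of $S$ and has $4k$ Scherk ends. If there are $n_f$ free points and
$n_c$ marked corners, then $S$ has $V=4+2n_f+n_c$ right angles. The compactified
quotient has Euler characteristic $8-2V$, so
\[
\text{genus}=1+2n_f+n_c .
\]
Thus a marked corner contributes one handle, and a free point contributes a
mirror pair of handles. The handles coming from $\Gamma_1$ are stacked one above
another in the plane $x_1=0$, and those from $\Gamma_3$ in the plane $x_1=H$.
Those from $\Gamma_2$ lie side by side in the plane $x_3=0$.

The conjugate of $S$ will be a minimal graph over $R$ with piecewise constant
boundary values. We choose these constants so that the curve of every node lies
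in the correct face. It then remains to place the free points so that the curves
of all the gaps on one side lie in one plane.

\medskip\noindent
{\bf Remark on notation:} A marked point on $\Gamma_1$ or $\Gamma_3$ has type $-$
if its label equals that of the left endpoint of the side, and type $+$
otherwise. When there are no free points we write $M_k^{ab}$, where
$a,b\in\{+,-,\circ\}$ are the types of the corners $(\ell,0)$ and $(\ell,k)$, and
$\circ$ means unmarked. With $\circ$ omitted, this is the notation of \cite{RTW},
and $\ell$ is the ratio $\beta_2/\epsilon$ used there.

\section{Background results used in the construction}

Let $u$ solve the minimal surface equation on $R$, and put
$W=\sqrt{1+|\nabla u|^2}$. The conjugate of its graph is congruent to
$F=(x_1,\psi,x_3)$, where
\[
dx_1=\frac{u_su_t\,ds+(1+u_t^2)\,dt}{W},\qquad
d\psi=\frac{u_s\,dt-u_t\,ds}{W},
\]
\[
dx_3=\frac{(1+u_s^2)\,ds+u_su_t\,dt}{W}.
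\]
On the graph, $x_1$, $\psi$ and $-x_3$ are the harmonic conjugates of $s$, $u$
and $t$. Since $|\nabla\psi|^2=1-W^{-2}$, the function $\psi$ extends to a
$1$-Lipschitz function on $\overline R$. With $X=(x_3,x_1)$ and $p=(s,t)$ we have
\begin{equation}\label{eq:X}
dX=\frac{dp+\nabla u\,du}{W}.
\end{equation}

\begin{theorem}[Jenkins--Serrin \cite{JS}]\label{thm:JS}
Divide $\partial R$ into finitely many open straight segments, and assign to each
a value in $[-\infty,\infty]$. Suppose that some value is finite and that
adjacent segments never carry the same infinite value. A solution with these
boundary values exists if and only if $2\alpha<\gamma$ and $2\beta<\gamma$ for
every simple polygon whose vertices are endpoints of segments with infinite
value. Here $\gamma$ is the perimeter of the polygon, and $\alpha$, $\beta$ are the
total lengths of its segments with value $+\infty$, $-\infty$. The solution is
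unique, and it does not decrease when the finite values are increased.
\end{theorem}

\begin{lemma}[{\cite{JS}, \cite[Lemma 1]{MT}}]\label{lem:flux}
A solution $u$ tends to $+\infty$ (respectively $-\infty$) on an open boundary
segment if and only if $\psi$ increases (respectively decreases) at unit speed
along it, in the positive direction of $\partial R$.
\end{lemma}

The next statement collects the standard boundary properties of these graphs;
see \cite{JS,Ka,ST} and the appendix of \cite{RTW}.

\begin{theorem}\label{thm:bdry}
The graph of a solution in Theorem \ref{thm:JS} is bounded by straight segments
over the segments with finite value, and by segments, rays or lines over the
points where the value jumps. With this boundary it is conformally a closed disk,
with one boundary point removed for each segment with infinite value. It extends
without branch points by Schwarz reflection in its boundary lines. In particular,
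$u$ extends smoothly by odd reflection across each boundary point near which its
boundary value is a finite constant. Over a jump, the normal is perpendicular to
the $u$-axis and turns strictly monotonically.
\end{theorem}

\begin{theorem}[{Rad\'o--Kneser--Choquet; see \cite[Chapter 3]{Du}}]\label{thm:RKC}
Suppose that the boundary values of a bounded harmonic map from the disk to the
plane run once monotonically around a convex curve, with jumps and intervals of
constancy allowed. If their convex hull has interior, then the map is a
diffeomorphism onto that interior.
\end{theorem}

We record some consequences of Theorem \ref{thm:bdry}. The function $\psi$ is
harmonic on the graph and even under the reflections of $u$. Hence it has no local
extremum in $R$, or at a boundary point where $u$ reflects.

If $u$ jumps at $q$, then $F$ maps the line over $q$ to a convex curve in the
plane $x_2=\psi(q)$, which we call \emph{the curve of $q$}. The value of $u$ is an
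arc length parameter on it, which we call the \emph{height}. At each interior
height a level curve of $u$ leaves $q$, and along it
$|\psi(p)-\psi(q)|/|p-q|\to1$ as $p\to q$.

Put $n_1=-x_1$, $n_2=x_3$ and $n_3=x_1$. If $u$ is a finite constant on a gap
$J\subset\Gamma_i$, then $n_i$ is constant on $J$. We denote this constant by
$\omega(J)$, and define
\[
y_J=\omega(J)-n_i .
\]
Thus $\omega(J)$ tells how far out the plane of $J$ lies, and $y_J$ is the depth
behind that plane. Let $\sigma$ be a unit coordinate along $J$, and let $\tau$ be
the distance from $\Gamma_i$. Up to sign, $y_J$ is conjugate to $\sigma$, and
\eqref{eq:X} gives
\begin{equation}\label{eq:y}
\partial_\tau y_J=\frac{1+u_\tau^2}{W}\ \text{ in }R,\qquad
\frac{dy_J}{dL}=\cos\theta\ \text{ on the curve of an endpoint of }J.
\end{equation}
Here $L$ is arc length measured from the image of $J$, and $\theta$ is the angle
between $J$ and the level curve leaving the endpoint. This angle increases
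strictly from $0$.

\section{Reduction of the period problem}\label{sec:red}

Suppose there are $n$ marked points. From now on a \emph{solution} has the value
$(-1)^j\infty$ between $Z_{j-1}$ and $Z_j$, and finite constant values
$h_0,\dots,h_n$ on the arcs into which the marked points divide the rest of
$\partial R$. It exists for all $h_i$, because the $Z_j$ are collinear and so span
no polygon. We normalize $\psi(Z_0)=0$. By Lemma \ref{lem:flux}, $\psi(Z_j)$ is
then the label of $Z_j$.

\begin{lemma}\label{lem:compact}
Let $u^\nu$ be solutions with the same $k$ and $n$. Suppose that
$\ell^\nu\to\ell>0$, that the nodes converge (possibly colliding), and that the
values of $\psi^\nu$ at the nodes converge. Call a segment between two distinct
limit nodes \emph{taut} if its length equals the absolute difference of the limit
values at its ends. Let $T$ be the union of the limit nodes and the taut segments,
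and assume $T\subset\partial R$.

Then, after passing to a subsequence and adding constants to $u^\nu$ and $X^\nu$,
the $\psi^\nu$ converge uniformly, and $u^\nu$ and $X^\nu$ converge smoothly on
compact subsets of $\overline R\setminus T$. The limit $u$ is a finite constant on
each component of $\partial R\setminus T$, and is infinite on the taut segments.
\end{lemma}

The proof is in the appendix. Call a solution \emph{adapted} if the value of
$\psi$ at every node is its label. Call a position of the marked points
\emph{admissible} if each of them is at distance greater than $1$ from all nodes
with the other label. The next proposition is the counterpart of
\cite[Proposition 1]{MT}, which is proved there by means of maximal graphs.

\begin{proposition}\label{prop:adapted}
An adapted solution exists if and only if the position is admissible. It is unique
up to an additive constant. It satisfies $0<\psi<1$ away from the nodes, and it
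jumps at every marked point. The solution (in the sense of smooth convergence on
compact subsets of $R$) and the differences of $\omega$ along each side depend
continuously on $\ell$ and on the position.
\end{proposition}

\begin{proof}
Fix the marked points $q_1,\dots,q_n$, and consider the map
\[
\Pi:\R^{n+1}/\R\to\R^n,\qquad (h_0,\dots,h_n)\mapsto(\psi(q_1),\dots,\psi(q_n)).
\]
Let $\Omega\subset\R^n$ be the set of values for which
$|\psi(q)-\psi(q')|<|q-q'|$ whenever $q\ne q'$ are nodes, not both on $\Gamma_0$.
This set is open and convex. It contains the image of $\Pi$, because
$|\nabla\psi|<1$ in $R$ and on the gaps.

Two solutions satisfy $|u-u'|\le\max|h_i-h_i'|$ by Theorem \ref{thm:JS}. With
interior estimates, this shows that $\Pi$ is continuous. Now suppose that
$\psi=\psi'$ at the nodes, and apply Stokes' theorem to $(u-u')\,d(\psi-\psi')$ on
$R\cap\{s>\eta\}$, with small disks about the nodes removed. The small circles
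contribute nothing in the limit. The same is true of the $i$th arc, because there
$u-u'=h_i-h_i'$, and $\psi-\psi'$ vanishes at its ends. On the line $s=\eta$ we
have $\int|\psi_t-\psi_t'|\,dt\to0$, since both derivatives are bounded by $1$ and
their integrals over each $(j-1,j)$ tend to the same value $\pm1$. Hence
\[
\int_R(\nabla u-\nabla u')\cdot\Big(\frac{\nabla u}{W}-\frac{\nabla u'}{W'}\Big)=0 .
\]
The integrand is positive wherever $\nabla u\neq\nabla u'$, so $\Pi$ is
injective. By invariance of domain its image is open.

If $\Pi(h^\nu)$ converges in $\Omega$, then all taut segments lie in $\Gamma_0$,
and Lemma \ref{lem:compact} shows that a subsequence of $h^\nu$ converges modulo
constants. So the image is also closed in $\Omega$, and therefore equals $\Omega$.
The vector of labels belongs to $\Omega$ exactly when the position is admissible.

For an adapted solution, $\psi$ can attain its extrema only on $\Gamma_0$ or at a
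marked point where $u$ jumps. Thus $0<\psi<1$ away from the nodes. Every marked
point is then an extremum of $\psi$, so $u$ jumps there. Continuous dependence
follows from Lemma \ref{lem:compact} and uniqueness.
\end{proof}

An admissible position is \emph{balanced} if, for its adapted solution, $\omega$
takes a single value on each of $\Gamma_1,\Gamma_2,\Gamma_3$.

\begin{proposition}\label{prop:surface}
Conjugation gives a bijection between balanced positions and surfaces
$M(P,\ell)$.
\end{proposition}

\begin{proof}
Take a balanced position. Translate $F$ so that $\omega=0$ on $\Gamma_1$ and
$\Gamma_2$, and let $H$ be the value of $\omega$ on $\Gamma_3$. Since $x_1$
increases strictly with $t$ and $x_3$ increases strictly with $s$, we have
$0<x_1<H$ and $x_3<0$ in $R$. Also $0<\psi<1$. By \eqref{eq:X} the differential of
$X$ is symmetric and positive definite, so $X$ is injective on the convex set $R$
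(this is Krust's argument). Thus $F$ embeds $R$ in the interior of $\B$, and the
boundary curves lie in the required faces.

Near the puncture between $Z_{j-1}$ and $Z_j$, use a conformal coordinate $w$ in a
half-disk. The functions $s,t,\psi$ are bounded and harmonic. They are constant on
each of the two boundary radii, with jumps $0,\pm1,\pm1$ at $w=0$. Hence $x_1$ has
a limit at $w=0$, and $x_3=\frac1\pi\log|w|+O(1)$. This is an end of the required
kind.

Reflection in the faces produces a connected, properly immersed minimal surface,
with one copy of $F(R)$ in each open box. Suppose that two of its sheets meet.
They then meet along an arc, and this arc must belong to a boundary curve in both
sheets. These curves are geodesics, and none is straight, since the surface is not
flat. So the sheets are tangent along the arc. They coincide by uniqueness in
Bj\"orling's problem, which contradicts injectivity in the open boxes. The surface
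is therefore embedded.

Conversely, let $S$ be as in Definition \ref{def:M}, oriented by the cyclic order
of $\partial R$. Let $s,u,t$ be functions whose harmonic conjugates are
$x_1,x_2,-x_3$. Along $\partial S$ the point $(s,t)$ moves to the right at unit
speed on the curves in $x_1=0$, upward on those in $x_3=0$, and to the left on
those in $x_1=H$. It is stationary on the other curves, and it jumps down by $1$ at
each end. Hence it runs monotonically around an $\ell\times k$ rectangle.

By Theorem \ref{thm:RKC}, the conjugate of $S$ is the graph of $u$ over $R$, with
$\psi=x_2$. The function $u$ is constant on the gaps, and it has the required
infinite values by Lemma \ref{lem:flux}. So it is an adapted solution, and the
position is balanced.
\end{proof}

\begin{corollary}\label{cor:nec}
If a surface $M(P,\ell)$ exists, then $\ell>c_1$, $k>c_2$ and $\ell>c_3$.
\end{corollary}

\begin{proof}
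In an admissible position, each change of label takes up a length greater than $1$.
\end{proof}

\section{The Examples $M_k^{ab}$}\label{sec:ab}

\begin{theorem}\label{thm:ab}
Let $k\ge1$ and $a,b\in\{+,-,\circ\}$.
\begin{enumerate}
\item $M_1^{++}$ and $M_1^{--}$ do not exist for any $\ell$.
\item In every other case in which $a$ or $b$ is $+$, the surface $M_k^{ab}$ exists
if and only if $\ell>1$.
\item In the remaining cases it exists for all $\ell>0$.
\end{enumerate}
When the surface exists, it is unique and depends continuously on $\ell$. In
particular, for every $k\geq 1$ the surfaces $M_k^{+-}$, $\ell>1$, form a
one-parameter family of embedded doubly periodic minimal surfaces of genus three
with $4k$ Scherk ends.
\end{theorem}

\begin{proof}
There is only one position, and each side has only one gap. So the position is
balanced as soon as it is admissible. The corner $(\ell,0)$ is at distance greater
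than $1$ from every $Z_j$ with $j\ge1$. Its distance from $Z_0$ is $\ell$, and this
matters exactly when $a=+$. The corner $(\ell,k)$ is similar. The two corners are
at distance $k$ from each other, which matters only if $k=1$ and their labels
differ, that is, if $k=1$ and $a=b\neq\circ$. Now apply Propositions
\ref{prop:adapted} and \ref{prop:surface}.
\end{proof}

\section{The Examples with many handles}\label{sec:many}

An occupied side is \emph{constant} if all its nodes have the same label. It is
\emph{alternating} if both its endpoints are nodes and consecutive nodes on it
have different labels.

\begin{theorem}\label{thm:main}
Let $P$ be a pattern with the following properties:
\begin{enumerate}
\item[(a)] every occupied side is constant or alternating;
\item[(b)] two occupied sides that meet at an unmarked corner carry the same label;
\item[(c)] if $k=1$, then $\Gamma_1$ and $\Gamma_3$ are not both occupied.
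\end{enumerate}
If $\Gamma_2$ is occupied, assume also that $\ell>1$. Then a surface $M(P,\ell)$
exists if and only if
\[
k>c_2\qquad\text{and}\qquad \ell>\max(c_1,c_3).
\]
Over each compact interval of such values of $\ell$, the balanced positions contain
a connected set on which $\ell$ takes every value in the interval.
\end{theorem}

The proof rests on three estimates for adapted solutions, which are proved in the
appendix. We write $|\cdot|$ for length or area.

\begin{lemma}\label{lem:level}
\begin{enumerate}
\item[(i)] The jump of $u$ at a marked point $q$ is at most $k\ell/(2(r-1))$, where
$r$ is the distance from $q$ to the nearest node with the other label.
\item[(ii)] Let $A\subset R$ be a compact arc on which $u$ is strictly monotone, with
range $I$. Let $U\supset A$ be a disk with
$\max_A\psi<\min_{\partial U\cap\overline R}\psi$. Then there are a point $p\in A$
and a point $p'$ of the same height on the curve of a node in $U$ such that
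$|X(p')-X(p)|\le|U|/|I|$. The same holds with $1-\psi$ in place of $\psi$.
\end{enumerate}
\end{lemma}

In the next two lemmas, assume that the side opposite to $J$ is at distance at
least $1$ from it.

\begin{lemma}\label{lem:attract}
Let $J$ be a gap of length $1+\varepsilon$ between nodes with different labels.
Measure $\sigma$ from the endpoint with label $0$. Then
\[
\int_{1/4}^{3/4}y_J(\sigma,\tfrac18)\,d\sigma\ \ge\
\frac1{102}\log\frac{1}{8\sqrt\varepsilon}.
\]
\end{lemma}

\begin{lemma}\label{lem:repel}
Let $J$ be a gap with a node $q$ as an endpoint. Suppose that either
\begin{enumerate}
\item[(i)] the other endpoint is a node with the same label, in which case put
$d=|J|$; or
\item[(ii)] the other endpoint is an unmarked corner, and all free points on the other
side through that corner have the label of $q$, in which case put $d=2|J|$.
\end{enumerate}
Then the point of the curve of $q$ at arc length $L$ from the image of $J$ satisfies
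\[
y_J\le\frac d\pi\log\Big(1+\frac{\pi^2L}{d}\Big).
\]
\end{lemma}

Roughly speaking, the plane of a gap recedes to infinity as unlike nodes approach
distance $1$. The plane of a short gap between like nodes lies almost as far in as
any point of the adjacent curves.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Corollary \ref{cor:nec}. For sufficiency, let $\ell$ range over a
compact interval of allowed values. For a gap $J$ on an occupied side, put $m_J=1$
if the side is alternating, and $m_J=0$ if it is constant. On each occupied side,
$\sum m_J$ is less than the length of the side.

\medskip\noindent
{\bf Claim 1:} \emph{Suppose $|J|\ge m_J$ for all these gaps, with collisions
allowed. Then two nodes with different labels either lie on a common side or are at
distance greater than $1$.}

Suppose they do not lie on a common side. If one is some $Z_j$, then the other is
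either on $\Gamma_1\cup\Gamma_3$, at positive horizontal distance and vertical
distance at least $1$, or is a free point of $\Gamma_2$, in which case $\ell>1$. If
they lie on $\Gamma_1$ and $\Gamma_3$, distance $1$ would require $k=1$ and both
points to be free, contrary to (c). Otherwise they are free points on adjacent
sides. By (b), the corner between these sides is marked. One of the two points has
a label different from that corner, and so is at distance at least $1$ from it. The
claim follows from Pythagoras' theorem.

\medskip
Consequently every position with $|J|>m_J$ for all $J$ is admissible. In limits of
such positions, colliding nodes have equal labels, and all taut segments lie in
$\partial R$.

For small $\delta>0$, parametrize the positions with $|J|\ge m_J+\delta$ by a product
$\Delta$ of standard simplices, one for each occupied side. The coordinate
$\lambda_J$ is the fraction of the spare length of the side that is given to $J$. Put
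$\kappa=1$ on alternating sides and $\kappa=-1$ on constant sides. Map
$\lambda\in\Delta$ to the point of $\Delta$ nearest to
$(\lambda_J+\kappa\,\omega(J))_J$, as in \cite{HS}. This map is unchanged when a
constant is added to $\omega$ on one side, so it is continuous in $(\ell,\lambda)$ by
Proposition \ref{prop:adapted}. At a fixed point,
\begin{equation}\label{eq:fix}
\lambda_J>0\quad\Longrightarrow\quad
\omega(J)\text{ is }
\begin{cases}
\text{maximal on its side, if the side is alternating,}\\
\text{minimal on its side, if the side is constant.}
\end{cases}
\end{equation}
In particular, a fixed point with all $\lambda_J>0$ is balanced.

Brouwer's theorem gives a fixed point for each $\ell$. Browder's theorem \cite{Br}
states that the fixed points of a continuous family of self-maps of a compact convex
set, parametrized by a compact interval, contain a connected set projecting onto the
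interval. So it suffices to show that, for small $\delta$, every fixed point has all
$\lambda_J>0$.

Suppose not. Take $\delta^\nu\to0$ and fixed points at which $\lambda_{J_0}=0$ for one
fixed gap $J_0$. Pass to a subsequence as in Lemma \ref{lem:compact}. Note that a gap
whose limit length exceeds $m_J$ has $\lambda_J>0$ for large $\nu$. Below, $C$ denotes
constants independent of $\nu$.

\medskip\noindent
{\bf Claim 2:} \emph{No occupied side contains a taut segment.}

On a constant side all limit nodes have the same label. This includes nodes arriving
at a corner from the adjacent side, by (b) and because colliding nodes have equal
labels. So only an alternating side needs to be considered.

Suppose that a gap $J$ on such a side has limit length $1$. Some gap $J'$ on the same
side has limit length greater than $1$. Its interior is disjoint from $T$, so
$\omega^\nu(J')$ converges, and by \eqref{eq:fix} this is the maximum of $\omega^\nu$
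on the side. But $X^\nu$ converges in $R$, so Lemma \ref{lem:attract} gives
$\omega^\nu(J)\to+\infty$. This contradiction proves the claim.

\medskip
It follows that $J_0$ lies on a constant side and shrinks to a point $e$. Let $Q$ be
the set of nodes converging to $e$. They have a common label, which we take to be $0$;
the other case follows on replacing $\psi$ by $1-\psi$. Each $q\in Q$ is an endpoint
of a shrinking gap $J(q)$ on a constant occupied side. If $e$ is a corner of $R$ and
$q$ is free, choose $J(q)$ to lie between $q$ and that corner. By (b), Lemma
\ref{lem:repel} applies to $J(q)$. Let $d(q)\to0$ be the number $d$ of that lemma.

\medskip\noindent
{\bf Claim 3:} \emph{At points of bounded height on the curve of $q\in Q$, we have
$y_{J(q)}\le o(1)$ uniformly.}

By Lemma \ref{lem:repel}, it suffices to show that $L\le C/d(q)^2$ at such points.
First let $q$ be marked. If its distance from the nodes with label $1$ stays away from
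$1$, then Lemma \ref{lem:level}(i) gives $L\le C$.

Otherwise some node $q'$ with label $1$ has $|q-q'|\to1$, and there is a taut segment
at $e$. By Claim 2 it lies in an unoccupied side, so $e$ is a corner. That side is not
$\Gamma_1$ or $\Gamma_3$, since this would force $\ell=1$ with $\Gamma_2$ occupied.
Thus the taut segment is parallel to the $t$-axis, and $q$ lies on $\Gamma_1$ or
$\Gamma_3$. By (c), the node $q'$ is not free. Hence $|q-q'|=\sqrt{1+\rho^2}$, where
$\rho$ is the distance from $q$ to the corner. Admissibility gives $\rho>0$, so $q$ is
free and $\rho\ge d(q)/2$. By Lemma \ref{lem:level}(i), the jump at $q$ is at most
$C/\rho^2$, as required.

Finally let $q$ be $Z_0$ or $Z_k$. The value of $u^\nu$ on the first non-shrinking gap
of the side is bounded. It differs from the value on $J(q)$ by at most the sum of the
jumps at the marked points of $Q$. Each of these points has $\rho\ge d(q)$. So again
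$L\le C/d(q)^2$ at bounded heights, and the claim is proved.

\medskip
We now obtain a contradiction from the limit $u$, to which Theorem \ref{thm:bdry}
applies. Its conjugate function has a minimum at $e$, so $u$ jumps there. Moreover
$\psi>0$ away from the limit nodes.

Let $\Gamma_i$ be a side containing some $J(q)$. By Claim 2, it contains a gap $J_i$
whose limit has positive length and has $e$ as an endpoint. By \eqref{eq:fix},
$\omega^\nu(J_i)\le\omega^\nu(J(q))$ whenever $J(q)\subset\Gamma_i$. So Claim 3 shows
that
\begin{equation}\label{eq:shallow}
\min_i y^\nu_{J_i}(p')\le o(1)
\end{equation}
for all points $p'$ of bounded height on the curves of the nodes in $Q$.

On the other hand, there are an interval $I$ of heights and a number $b>0$ such that
$y_{J_i}\ge3b$, for each $i$, on the corresponding part of the curve of $e$. This
follows from \eqref{eq:y}. If $e$ is a corner, then $\theta<\pi/2$ with respect to
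both sides. If it is not, there is only one $i$, and we take heights at which
$\theta<\pi/2$.

Choose a disk $U$ about $e$ with $|U|<b|I|/2$, whose closure contains no other limit
node. The graph of $u$ is smooth up to the line over $e$. Pushing the part of this
line with heights in $I$ slightly into the graph gives an arc $A\subset U\cap R$ on
which $du\ne0$, the range of $u$ is $I$, and
\[
y_{J_i}>2b,\qquad \psi<\min_{\partial U\cap\overline R}\psi .
\]
For large $\nu$ the same inequalities hold for $u^\nu$, which is monotone on $A$ with
a range of length at least $|I|/2$. Lemma \ref{lem:level}(ii) now gives a point $p'$
of bounded height, on the curve of a node in $Q$, with $y^\nu_{J_i}(p')>b$ for every
$i$. This contradicts \eqref{eq:shallow}.
\end{proof}

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item Let $k\ge2$ and $m,n\ge0$. For every $\ell>0$ there is a surface with $m$
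handles of type $-$ stacked in the plane $x_1=0$ and $n$ in the plane $x_1=H$. For
$k=1$ the same is true when $n=0$. For $k=n=1$ it is true if and only if $m$ is even.
\item Let $k\ge1$ and $m,n\ge0$. For every $\ell>1$ there is a surface of genus
$1+m+n$ with $m$ handles of type $-$ stacked in the plane $x_1=0$ and $n$ further
handles in the plane $x_3=0$.
\item Let $c\ge1$ and $\ell>1$. A surface with $2c$ handles of alternating labels in
the plane $x_3=0$ exists if and only if $k>c$.
\end{enumerate}
\end{corollary}

\begin{proof}
A stack of $m$ handles is given by $\lfloor m/2\rfloor$ free points, with the corner
marked when $m$ is odd. In (1) we have $c_1=c_3=0$ and $c_2\le1$. When $k=n=1$, the
value $c_2=1$ occurs exactly for odd $m$. In (2), put $\lfloor n/2\rfloor$ free points
on $\Gamma_2$, mark $(\ell,k)$ if $n$ is odd, and give all marked points the label
$0$. In (3), take $\Gamma_2$ with both corners marked and $c$ changes of label.
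\end{proof}

For $k=1$, part (1) gives the types called $(1,m+1)$ and $(2,m+1)$ in \cite{CW,C2},
for every $\ell>0$. For the second type with general even $m$, \cite{C2} gives
numerical evidence at the degenerate limit. Part (2) with $k=1$ and $(m,n)=(8,1)$ or
$(0,9)$ gives the handle counts of the numerical examples $M_1^{+,8-}$ and $M_1^{9+}$
of \cite{RTW}.

\section{The Examples with one stack of handles}\label{sec:stack}

Hypothesis (a) of Theorem \ref{thm:main} cannot be dropped. For one stack it is
exactly what is needed.

\begin{theorem}\label{thm:stack}
Let $k\ge1$, and suppose that all marked points of $P$ lie on $\Gamma_1$. A surface
$M(P,\ell)$ exists for every $\ell>c_1$ if and only if either the labels on $\Gamma_1$
are all equal, or they alternate and the corner $(\ell,0)$ is marked. For every other
such pattern there is no surface when $\ell$ is sufficiently close to $c_1$.
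\end{theorem}

\begin{proof}
Existence follows from Theorem \ref{thm:main}. For any other pattern, $c_1\ge1$, and
$\Gamma_1$ has a gap of the kind considered in Lemma \ref{lem:repel}. Suppose there
are balanced positions with $\ell^\nu\to c_1$. The gaps between unlike nodes then tend
to length $1$, and all other gaps on $\Gamma_1$ shrink to points. The limit nodes on
$\Gamma_1$ are at the integers. All taut segments lie in $\Gamma_0\cup\Gamma_1$, so
Lemma \ref{lem:compact} applies, and the value of $u^\nu$ on $\Gamma_3$ is bounded.

Let $1+\varepsilon$ be the length of the shortest gap between unlike nodes, so that
$\varepsilon\to0$. By Lemma \ref{lem:attract}, the common value $\omega$ on $\Gamma_1$
satisfies
\begin{equation}\label{eq:far}
\omega\ge\tfrac1{204}\log(1/\varepsilon)-C .
\end{equation}

Let $e$ be the limit of a shrinking gap, and define $Q$, $J(q)$ and $d=d(q)$ as in the
last proof, again with label $0$. A marked point $(s,0)$ is at distance at least
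$\min(1+\varepsilon,\sqrt{1+s^2})$ from the nodes with the other label. By Lemma
\ref{lem:level}(i), its jump is at most $C/(\varepsilon s^2)$. Hence
$L\le C/(\varepsilon d^2)$ at points of bounded height on the curve of any $q\in Q$.
(For $q=Z_0$, sum the jumps between $J(q)$ and $\Gamma_3$.) Lemma \ref{lem:repel} gives,
at all these points,
\begin{equation}\label{eq:near}
\omega+x_1\le\frac d\pi\log\Big(1+\frac{C}{\varepsilon d^3}\Big)
=o\big(\log(1/\varepsilon)\big).
\end{equation}

Choose a small disk $U$ about $e$. Choose an arc $A\subset U\cap R$ so close to $e$
that the limit solution satisfies $\max_A\psi<\min_{\partial U\cap\overline R}\psi$,
and such that $du\neq0$ along $A$. Lemma \ref{lem:level}(ii) gives a point on the curve
of a node in $Q$ at which both the height and $x_1$ stay bounded. At this point,
\eqref{eq:near} contradicts \eqref{eq:far}.
\end{proof}

\section{The Examples with alternating handles in every genus}\label{sec:alt}

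The alternating stacks of Theorem \ref{thm:stack} have even genus. To reach every
genus we give up the horizontal mirror plane.

\begin{theorem}\label{thm:alt}
Let $k\ge1$, $g\ge2$ and $\ell>g$. There is a properly embedded doubly periodic minimal
surface of genus $g$ with $4k$ parallel Scherk ends that is symmetric in the faces of a
box $[0,H]\times[0,1]\times\R$. It has $g-1$ handles of alternating types $+,-,+,\dots$
stacked in the plane $x_1=0$, and its curves in that face of the box have total length
$\ell$.
\end{theorem}

\begin{proof}
Place nodes $Z_j'=(\ell,j)$ on $\Gamma_2$, with labels $j+g \bmod 2$. Place $g-1$ free
points on $\Gamma_1$ so that the labels alternate from $Z_0$ to $Z_0'$. Between
$Z_{j-1}'$ and $Z_j'$ prescribe the value $+\infty$ if the label increases, and
$-\infty$ if it decreases. Keep the data on $\Gamma_0$, and prescribe constants on
$\Gamma_3$ and on the $g$ gaps of $\Gamma_1$.

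A polygon in Theorem \ref{thm:JS} is now a trapezoid or a triangle, meeting $\Gamma_0$
and $\Gamma_2$ in segments of integer lengths $r,r'\ge0$. It satisfies
\[
2\alpha,\ 2\beta\le r+r'+2<r+r'+2\ell\le\gamma ,
\]
so all these solutions exist. The proof of Lemma \ref{lem:compact} is unchanged.

In the proof of Proposition \ref{prop:adapted}, let $\Pi$ send the $g+1$ constants,
modulo $\R$, to the $g$ values of $\psi$ at the free points and at $Z_0'$. These
determine $\psi$ at all nodes. Define $\Omega$ by the strict inequalities for pairs of
nodes that are not both on $\Gamma_0$ and not both on $\Gamma_2$. In Stokes' theorem,
treat $\Gamma_2$ in the same way as $\Gamma_0$. The same proof then gives a unique
adapted solution whenever all $g$ gaps are longer than $1$, and it depends continuously
on the gaps.

Apply the fixed point construction of Theorem \ref{thm:main} to the alternating side
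$\Gamma_1$. The free points stay at distance at least $1$ from its ends, and $\ell>1$.
So in any limit the taut segments lie in $\partial R$. The argument of Claim 2 shows
that no gap of a fixed point tends to length $1$ as $\delta\to0$. Hence for small
$\delta$ all $\lambda_J$ are positive, and $\omega$ is constant on $\Gamma_1$.

The first half of the proof of Proposition \ref{prop:surface} now applies to the box
$[0,H]\times[0,1]\times\R$, with $x_3\to+\infty$ at the ends over $\Gamma_2$. The quotient
consists of four disks, each with $2k$ ends and $2g+2$ right angles. It therefore has
$4k$ ends, and its compactification has Euler characteristic $4-(2g+2)=2-2g$.
\end{proof}

\section{Appendix: proofs of the lemmas}

Let $u$ be a solution. On the conformal disk of Theorem \ref{thm:bdry}, $u$ is harmonic
and tends to $\pm\infty$ at the punctures. So for almost every $h$, the set $\{u=h\}$
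consists of finitely many arcs, each joining two nodes. Along such an arc $\gamma$ the
function $\psi$ is strictly monotone, and
\begin{equation}\label{eq:along}
|d\psi|=\frac{|\nabla u|}{W}\,|dp|,\qquad |dX|=\frac{|dp|}{W}.
\end{equation}
Let $D(\gamma)=|\gamma|-\int_\gamma|d\psi|\ge0$. The coarea formula gives
\begin{equation}\label{eq:defect}
\int_{-\infty}^\infty\ \sum_{\gamma\subset\{u=h\}}D(\gamma)\,dh
=\int_R|\nabla u|\Big(1-\frac{|\nabla u|}{W}\Big)
=\int_R\frac{|\nabla u|}{W(W+|\nabla u|)}\le\frac{k\ell}{2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
The $\psi^\nu$ are $1$-Lipschitz, so a subsequence converges uniformly to a function
$\psi$. Let $K$ be a compact set in the plane disjoint from $T$. For $p\in K$ and any two
limit nodes $e,e'$, we have
\[
|e-p|+|p-e'|>|\psi(e)-\psi(e')| ,
\]
since equality would put $p$ in $T$. By compactness there is $b>0$ such that, for large
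$\nu$, every level arc meeting $K$ has $D(\gamma)\ge b$. The variation of $\psi^\nu$
along an arc is bounded, so such arcs satisfy $|\gamma|\le C\,D(\gamma)$. The coarea
formula and \eqref{eq:defect} now bound the integral of $|\nabla u^\nu|$ over the part of
$K$ in the rectangle.

Thus the graphs, extended by odd reflection across the gaps, have locally bounded area
away from $T$. By the monotonicity formula, each ball of a fixed small radius centered on
a graph contains a definite amount of area. So the oscillation of $u^\nu$ is locally
bounded. The set $\overline R\setminus T$ is connected. After adding constants, the
interior gradient estimate therefore gives a subsequence converging smoothly on its
compact subsets. The convergence of $X^\nu$ follows from \eqref{eq:X}, and the behavior on
taut segments from Lemma \ref{lem:flux}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:level}]
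(i) For almost every height on the curve of $q$, a level arc leaves $q$. Since $\psi$ is
strictly monotone along it, the arc ends at a node with the other label. Hence
$D(\gamma)\ge r-1$, and we apply \eqref{eq:defect}.

(ii) For almost every $h\in I$, follow the level arc from the point of $A$ of height $h$
in the direction of decreasing $\psi$. It cannot cross $\partial U$, so it ends at a node
in $U$. By \eqref{eq:along} and the coarea formula, the integral over $h\in I$ of the
variation of $X$ along these paths is at most $\int_{U\cap R}|\nabla u|/W\le|U|$. So for
some $h$ the variation is at most $|U|/|I|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:attract}]
We may assume $\varepsilon<1/64$, since $y_J>0$ over $J$. Let
$\sqrt\varepsilon\le\tau\le1/8$. The Lipschitz bounds from the two endpoints of $J$ give
\[
\psi(\tfrac14,\tau)\le\tfrac14+2\tau^2,\qquad
\psi(\tfrac34,\tau)\ge\tfrac34-\varepsilon-2\tau^2 .
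\]
Hence $\int_{1/4}^{3/4}(1-\psi_\sigma)\,d\sigma\le5\tau^2$. On a subset of $[1/4,3/4]$ of
measure at least $1/4$, we therefore have $1-\psi_\sigma\le20\tau^2<1/2$. On this subset
$W^{-2}\le1-\psi_\sigma^2\le40\tau^2$. Since $|\psi_\sigma|=|u_\tau|/W$, equation
\eqref{eq:y} gives there
\[
\partial_\tau y_J\ge W\psi_\sigma^2\ge\frac1{4\sqrt{40}\,\tau}.
\]
So $\int_{1/4}^{3/4}\partial_\tau y_J\,d\sigma\ge1/(102\,\tau)$. Integrate from
$\sqrt\varepsilon$ to $1/8$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:repel}]
Replacing $\psi$ by $1-\psi$ if necessary, assume $\psi(q)=0$. Measure $\sigma$ from $q$,
and write $y=y_J$. Since $\sigma$ and $y$ are conjugate up to sign, the function
\[
G=\frac d2\,e^{-\pi y/d}\sin\frac{\pi\sigma}{d}
\]
is harmonic on the graph. We claim that $\psi-\tau\le G$ on the strip
$E=R\cap\{0<\sigma<|J|\}$. Note that $G\ge0$ on $E$, and that $\psi-\tau$ is continuous on
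$\overline E$.

Consider case (i). On the sides $\sigma=0$ and $\sigma=d$, the Lipschitz bound gives
$\psi\le\tau$. On the side opposite to $J$ we have $\psi\le1\le\tau$. On $J$ we have $y=0$,
so
\[
\psi\le\min(\sigma,d-\sigma)\le\frac d2\sin\frac{\pi\sigma}{d}=G .
\]
The claim follows from the maximum principle.

In case (ii) the only change is on the side $\sigma=d/2$, which is a side of $R$. At its
nodes $\psi\le\tau$ by hypothesis. Across its gaps, $\psi$, $\tau$, $y$ and
$\sin(\pi\sigma/d)$ are all even under reflection. So $\psi-\tau-G$ has no positive maximum
there, and the claim holds again.

Now let $p$ tend to $q$ along a level curve making an angle $\theta<\pi/2$ with $J$. Divide
the inequality $\psi-\tau\le G$ by $|p-q|$. In the limit we obtain, on the curve of $q$,
\[
1-\sin\theta\le\frac\pi2\,e^{-\pi y/d}\cos\theta .
\]
As $1-\sin\theta\ge\frac12\cos^2\theta$, it follows that $\cos\theta\le\pi e^{-\pi y/d}$.
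This last inequality is trivial for $\theta\ge\pi/2$. By \eqref{eq:y},
\[
\frac{d}{dL}\,e^{\pi y/d}\le\frac{\pi^2}{d}
\]
along the whole curve. Since $y=0$ at $L=0$, integration proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} F. E. Browder, On continuity of fixed points under deformations of
continuous mappings, \emph{Summa Brasil. Math.} 4 (1960), 183--191.

\bibitem{C1} P. Connor, Higher genus doubly periodic minimal surfaces,
arXiv:1602.05254.

\bibitem{C2} P. Connor, A note on balance equations for doubly periodic minimal
surfaces, arXiv:1604.07892.

\bibitem{CFMS} P. Connor, S. Fujimori, P. Marmorino and T. Shoda, Genus three embedded
doubly periodic minimal surfaces with parallel ends, arXiv:2105.10711.

\bibitem{CL} P. Connor and K. Li, An end-to-end construction of doubly periodic minimal
surfaces, arXiv:1604.06440.

\bibitem{CW} P. Connor and M. Weber, The construction of doubly periodic minimal surfaces
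via balance equations, \emph{Amer. J. Math.} 134 (2012), 1275--1301.

\bibitem{Du} P. Duren, \emph{Harmonic Mappings in the Plane}, Cambridge University Press,
2004.

\bibitem{HS} P. Hartman and G. Stampacchia, On some non-linear elliptic
differential-functional equations, \emph{Acta Math.} 115 (1966), 271--310.

\bibitem{JS} H. Jenkins and J. Serrin, Variational problems of minimal surface type II,
\emph{Arch. Rational Mech. Anal.} 21 (1966), 321--342.

\bibitem{Ka} H. Karcher, Embedded minimal surfaces derived from Scherk's examples,
\emph{Manuscripta Math.} 62 (1988), 83--114.

\bibitem{MT} L. Mazet and M. Traizet, A quasi-periodic minimal surface,
\emph{Comment. Math. Helv.} 83 (2008), 573--601; arXiv:math/0609489.

\bibitem{MR} W. H. Meeks III and H. Rosenberg, The global theory of doubly periodic
minimal surfaces, \emph{Invent. Math.} 97 (1989), 351--379.

\bibitem{RTW} W. Rossman, E. C. Thayer and M. Wohlgemuth, Embedded, doubly periodic
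minimal surfaces, \emph{Experiment. Math.} 9 (2000), 197--219; arXiv:0912.4964.

\bibitem{ST} R. Sa Earp and E. Toubiana, Classical Schwarz reflection principle for
Jenkins--Serrin type minimal surfaces, arXiv:1809.05326.

\bibitem{Wei} F. Wei, Some existence and uniqueness theorems for doubly periodic minimal
surfaces, \emph{Invent. Math.} 109 (1992), 113--136.

\end{thebibliography}

\end{document}
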